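\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\title{Short proofs of infinite Pythagoras numbers for algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Daans, Gajovi\'c, Man and Yatsyna showed that the rings of integers of certain infinite real multiquadratic and real cyclotomic fields have infinite Pythagoras number. We give short proofs of both results by one method, and remove their congruence conditions. A separate short argument treats every infinite totally real field with the Northcott property, and so proves their conjecture on multiquadratic fields.
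\end{abstract}
\maketitle

\section{Introduction}

By Lagrange's theorem, a sum of any number of squares in $\Z$ can be rewritten using only four. Siegel showed that four squares are also enough in every number field $K$ \cite{Siegel21}. No such uniform bound survives when the squares must come from the ring of integers $\OO_K$.

Let $R$ be a commutative ring. The \emph{length} of a sum of squares $s\in R$ is the least $m$ such that $s=x_1^2+\cdots+x_m^2$ with all $x_j\in R$, and the \emph{Pythagoras number} $P(R)$ is the supremum of these lengths. For a totally real number field $K$, the number $P(\OO_K)$ is bounded in terms of $[K:\Q]$ \cite{KY}. Scharlau used multiquadratic fields to show that it can be arbitrarily large \cite{Scharlau}; see \cite{Pollack} for higher powers and \cite{KRS} for biquadratic fields.

Daans, Gajovi\'c, Man and Yatsyna \cite{DGMY} took up the case of \emph{infinite algebraic fields}, that is, algebraic extensions of $\Q$ of infinite degree. Their main results give $P(\OO_K)=\infty$ for two families of such fields, and our aim is to prove these results more simply. (They also construct examples with $P(\OO_K)$ finite, which we do not revisit.) The first family consists of subfields of $\Q^{(2),+}=\Q(\sqrt n\mid n\in\N)$, and includes this field itself.

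\begin{thm}\label{thm:multi}
If $S\subseteq\N$ contains infinitely many primes and $K=\Q(\sqrt n\mid n\in S)$, then $P(\OO_K)=\infty$.
\end{thm}

In \cite[Theorem 1.1]{DGMY} the primes are required to be $1$ modulo $4$. The proof there removes one square at a time along a rapidly growing sequence of primes, using relative integral bases and Siegel's theorem on the trace of totally positive integers \cite{Siegel45}. We need no induction, growth condition, integral basis or theorem of Siegel. We choose a sum of $n$ squares whose trace is exactly the least that ramification permits. A representation by $m$ squares then yields $n$ nonzero orthogonal vectors in $\R^m$.

For the second family, write $\zeta_N=\exp(2\pi i/N)$ and $K_N=\Q(\zeta_N)$. Given a prime $p$, put $K_{p^\infty}=\bigcup_h K_{p^h}$ and $K_{p^\infty}^+=K_{p^\infty}\cap\R$.

\begin{thm}\label{thm:cyclo}
For every prime $p$ we have $P(\OO_{K_{p^\infty}^+})=\infty$.
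\end{thm}

The case $p\equiv1\pmod4$ is \cite[Theorem 1.2]{DGMY}, and the other cases are announced there without proof. We keep the plan of that paper, which combines a size bound, a parity argument and a cross term that cannot cancel. However, we expand over $\Z[\zeta_p]$ rather than in a $\Z$-basis of the real subring, and use the additivity of the mean square in such expansions, which is familiar from work of Cassels \cite{Cassels}. Several pages of conversion formulas and combinatorics of cyclic permutations are then replaced by a count of terms.

It is conjectured in \cite[Section 4]{DGMY} that $P(\OO_K)=\infty$ for \emph{every} infinite real multiquadratic field, and the same possibility is raised for fields with the Northcott property. We confirm both. The Weil height $h(\alpha)$ of an algebraic integer $\alpha$ is the mean of $\log\max(1,|\alpha'|)$ over its conjugates $\alpha'$. We say that $\OO_K$ has the \emph{Northcott property} if it has only finitely many elements of height below any given bound.

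\begin{thm}\label{thm:northcott}
Let $K$ be an infinite totally real algebraic field such that $\OO_K$ has the Northcott property. Then $P(\OO_K)=\infty$. In particular, this holds for every subfield of $\Q^{(2),+}$ of infinite degree.
\end{thm}

Theorems \ref{thm:multi} and \ref{thm:cyclo} are proved in Section \ref{sec:explicit}. Theorem \ref{thm:northcott} is proved in Section \ref{sec:northcott}, and neither section depends on the other.

\section{Fields with explicit long sums of squares}\label{sec:explicit}

As in \cite{Scharlau,Pollack,DGMY}, we exhibit elements of arbitrarily large length. For an algebraic number $\alpha$, let $\tr(\alpha)$ be the mean of its conjugates. This map is $\Q$-linear and Galois invariant. Since the norm of a totally positive algebraic integer is at least $1$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\tr(\alpha)\ge1\quad\text{for every totally positive algebraic integer }\alpha.
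\end{equation}
In both proofs, certain components must occur in any representation of our element, and by \eqref{eq:amgm} they use up its entire trace. There are therefore no other components, and it remains to look at the cross terms.

\subsection{Multiquadratic fields}

If $p\equiv q\pmod 4$, then $(\sqrt p+\sqrt q)/2$ is an algebraic integer, being a root of $X^2-\sqrt p\,X+(p-q)/4$. Such half-sums already occur in the elements of large length in biquadratic fields studied in \cite{KRS}.

\begin{prop}\label{prop:multi}
Let $p_1,q_1,\ldots,p_n,q_n$ be distinct primes greater than $8$, with $p_i\equiv q_i\pmod4$ for each $i$. Then
\[
s=\sum_{i=1}^n\left(\frac{\sqrt{p_i}+\sqrt{q_i}}2\right)^2=\sum_{i=1}^n\frac{p_i+q_i}4+\frac12\sum_{i=1}^n\sqrt{p_iq_i}
\]
has length $n$ in $\OO_{\Q^{(2),+}}$.
\end{prop}

\begin{proof}
Let $D=p_1q_1\cdots p_nq_n$, and let $M$ be the field generated by the square roots of the primes not dividing $D$. The numbers $\sqrt d$ with $d\mid D$ form an $M$-basis of $\Q^{(2),+}$. For each prime $p\mid D$, let $\sigma_p$ be the automorphism over $M$ that changes the sign of $\sqrt d$ exactly when $p\mid d$. Galois invariance gives $\tr(M\sqrt d)=0$ for each divisor $d>1$ of $D$.

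Suppose that $s=x\cdot x$, where $x$ is a vector of $m$ integers of $\Q^{(2),+}$. Write $x=\sum_{d\mid D}v_d\sqrt d$ with $v_d\in M^m$. Taking traces, we get
\begin{equation}\label{eq:total}
\sum_{p\mid D}\frac p4=\sum_{d\mid D}d\,\tr(v_d\cdot v_d),
\end{equation}
where every summand with $v_d\neq0$ is positive. Let $E$ be the set of maximal elements, under divisibility, of $\{d: v_d\ne0\}$. Every prime $p\mid D$ divides some member of $E$, because $\sigma_p$ moves $s$ and hence moves $x$.

Let $d\in E$ have $k$ prime factors. By the maximality of $d$,
\[
\Bigl(\prod_{p\mid d}(1-\sigma_p)\Bigr)x=2^kv_d\sqrt d .
\]
So $dc^2$ is integral for each coordinate $c$ of $2^kv_d$. The primes dividing $d$ are unramified in $\Q(c)\subseteq M$, so $d$ has valuation at most $1$ at every prime of $\Q(c)$, and therefore $c$ is integral. Now \eqref{eq:amgm} gives
\[
d\,\tr(v_d\cdot v_d)\ \ge\ \frac d{4^k}\ =\ \prod_{p\mid d}\frac p4\ \ge\ \sum_{p\mid d}\frac p4 .
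\]
The last inequality holds because each $p/4$ exceeds $2$, and it is strict if $k\ge2$.

Summing over $d\in E$ and comparing with \eqref{eq:total}, we find that $E$ is the set of primes dividing $D$ and that $v_d=0$ for $d\notin E$. Thus $x=\sum_{p\mid D}v_p\sqrt p$ with all $v_p\ne0$. For $i\ne j$, the coefficient of $\sqrt{p_ip_j}$ in $x\cdot x=s$ is $2v_{p_i}\cdot v_{p_j}=0$. Hence $v_{p_1},\ldots,v_{p_n}$ are nonzero orthogonal vectors in $\R^m$, and $m\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Infinitely many primes in $S$ lie in one class modulo $4$. So for every $n$, Proposition \ref{prop:multi} provides a sum of $n$ squares in $\OO_K$ that cannot be shortened, even in $\OO_{\Q^{(2),+}}$.
\end{proof}

\begin{rmk}\label{rmk:finite}
Since the primes need not grow, Proposition \ref{prop:multi} also gives a uniform bound for number fields. If $L\subseteq\Q^{(2),+}$ contains the square roots of any $k$ primes greater than $8$, then $P(\OO_L)\ge k/2-1$.
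\end{rmk}

\subsection{Real cyclotomic fields}

Fix a prime $p$ and put $e(r)=\exp(2\pi ir/p)$ for $r\in\Z[1/p]$. We use the standard facts $[K_N:\Q]=\varphi(N)$ and $\OO_{K_N}=\Z[\zeta_N]$ \cite[Chapter 2]{Washington}. They show that $z=\zeta_{p^{h+1}}$ has minimal polynomial $X^{p^h}-\zeta_p$ over $K_p$, and that $1,z,\ldots,z^{p^h-1}$ is a $\Z[\zeta_p]$-basis of $\OO_{K_{p^{h+1}}}$. The conjugates of $z$ over $K_p$ are the $\xi z$ with $\xi^{p^h}=1$, so every basis element other than $1$ has trace zero to $K_p$. Letting $h$ grow, we obtain
\[
\OO_{K_{p^\infty}}=\bigoplus_{r\in\Z[1/p]/\Z}\Z[\zeta_p]\,e(r),
\]
and $\tr$ vanishes on each summand with $r\ne0$.

We call the nonzero components of an element its \emph{terms}, and we call $r$ modulo $1$ the \emph{degree} of a term in $\Z[\zeta_p]e(r)$. Degrees add under multiplication and change sign under complex conjugation. For a term $u$, the integer $u\bar u$ is totally positive, as $K_{p^\infty}/\Q$ is abelian. So for $x\in\OO_{K^+_{p^\infty}}$, inequality \eqref{eq:amgm} yields
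\begin{equation}\label{eq:count}
\tr(x^2)=\tr(x\bar x)=\sum_{u\text{ a term of }x}\tr(u\bar u)\ \ge\ \text{the number of terms of }x .
\end{equation}

Theorem \ref{thm:cyclo} is a consequence of the next statement.

\begin{prop}\label{prop:cyclo}
For every $n\in\N$, the element
\[
t=\sum_{k=1}^n\bigl(\zeta_{p^{4k+1}}+\zeta_{p^{4k+1}}^{-1}\bigr)^2
\]
has length $n$ in $\OO_{K_{p^\infty}^+}$.
\end{prop}

\begin{proof}
Let $A=\{\pm p^{-4k}:1\le k\le n\}$. Its $2n$ elements are distinct modulo $\frac12$. Moreover, if $a,b,c,d\in A$ with $a>b>0$, then
\begin{equation}\label{eq:sidon}
a+b\equiv c+d\pmod{\tfrac12}\quad\Longrightarrow\quad\{c,d\}=\{a,b\}.
\end{equation}
Indeed, $a+b-c-d$ has absolute value at most $\frac14$, so it is zero. It has the form $\sum_k n_kp^{-4k}$ with integers $|n_k|\le3$, and all $n_k$ vanish because the last nonzero one would be divisible by $p^4$.

Suppose that $t=x_1^2+\cdots+x_m^2$ in $\OO_{K^+_{p^\infty}}$, and list the terms of all the $x_j$, with repetitions. Expanding both sides gives
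\begin{equation}\label{eq:expand}
2n+\sum_{a\in A}e(2a)=\sum u^2+2\sum uu',
\end{equation}
where the first sum on the right runs over the list, and the second over unordered pairs of distinct terms of the same $x_j$. As $\tr(t)=2n$, the list has at most $2n$ entries by \eqref{eq:count}.

For $a\in A$, the component of degree $2a$ on the left of \eqref{eq:expand} is the unit $e(2a)$, which is not divisible by $2$. So the list has an entry $u_a$ whose square has degree $2a$. The degree of $u_a$ is congruent to $a$ modulo $\frac12$. These $2n$ entries are therefore distinct, and they make up the whole list.

If $m<n$, then some $x_j$ has two terms $u_a,u_b$ with $a>b>0$. By \eqref{eq:sidon}, the nonzero product $2u_au_b$ is the only summand on either side of \eqref{eq:expand} whose degree is congruent to $a+b$ modulo $\frac12$. (The degrees on the left have the form $c+(-c)$ or $c+c$ with $c\in A$.) This is impossible, so $m\ge n$.
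\end{proof}

\begin{rmk}
For $p\ge5$ the proof also works with $A=\{\pm p^{-k}:1\le k\le n\}$. In that case congruence modulo $\frac12$ in $\Z[1/p]$ means congruence modulo $1$, and $|a+b-c-d|<1$. This recovers \cite[Proposition 3.5]{DGMY} for the very elements considered there.
\end{rmk}

\section{Fields with the Northcott property}\label{sec:northcott}

A general multiquadratic field need not contain the square root of any prime, so we now replace explicit elements by an extremal choice. We lengthen a sum by one square at a time, as in \cite[Lemma 3.2]{DGMY}. The idea of collecting all small integers in a single number field is taken from the work of Daans, Kala and Man on universal forms \cite{DKM}. We measure an algebraic number $\alpha$ by
\[
\|\alpha\|=\text{the mean of }|\alpha'|^{1/2}\text{ over the conjugates }\alpha'\text{ of }\alpha .
\]
The exponent $\frac12$ is chosen to make the two constants below smaller than $2$ and $4$, respectively.

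\begin{lem}\label{lem:real}
Let $a,b\in\R$ and $R\ge0$.
\begin{enumerate}
\item If $a^2+b^2\le R^2$, then $\sqrt{|a|}+\sqrt{|b|}\le2^{3/4}\sqrt R$.
\item If $|a|,|b|\le R$, then $\sqrt{|a|}+\sqrt{|b|}+\sqrt{|a-b|}+\sqrt{|a+b|}\le(1+2\sqrt2)\sqrt R$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, assume $a\ge b\ge0$. For (1), combine $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$ with $a+b\le\sqrt2R$. For (2), both $\sqrt b+\sqrt{a-b}$ and $\sqrt{a+b}$ are at most $\sqrt{2a}$.
\end{proof}

\begin{prop}\label{prop:step}
Let $K$ be an infinite totally real algebraic field such that $\OO_K$ has the Northcott property, and let $s$ be a sum of squares in $\OO_K$. Then there is a nonzero $\theta\in\OO_K$ such that $\theta^2$ occurs in every representation of $s+\theta^2$ as a sum of squares in $\OO_K$.
\end{prop}

\begin{proof}
For $\alpha\in\OO_K$ we have $h(\alpha)\le\|\alpha\|$, so only finitely many $\alpha\in\OO_K$ have $\|\alpha\|$ below a given bound. Let $C$ be the mean of the nonnegative fourth roots of the conjugates of $s$. Let $F$ be the number field generated by $s$ and all $\alpha\in\OO_K$ with $\|\alpha\|\le25C$.

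Call $\alpha\in\OO_K$ \emph{new} if $\alpha^2\notin F$. New elements exist: there is some $\alpha\in\OO_K\setminus F$, and then $\alpha$ or $\alpha+1$ is new. Choose a new $\theta$ with $\mu=\|\theta\|$ minimal. Then $\mu>25C$.

Let $s+\theta^2=x_1^2+\cdots+x_m^2$ in $\OO_K$, and let $\sigma$ run over the embeddings of the totally real number field $F(\theta,x_1,\ldots,x_m)$. We will apply Lemma \ref{lem:real} at each $\sigma$ with $R=\sqrt{\sigma(s+\theta^2)}$, and take means. As $\sqrt R\le|\sigma\theta|^{1/2}+(\sigma s)^{1/4}$, the mean of $\sqrt R$ is at most $\mu+C<1.04\mu$.

Since $s+\theta^2\notin F$, some $x_j$ is new, say $x_1$. No other $x_j$ is new, for otherwise Lemma \ref{lem:real}(1) would give
\[
2\mu\le\|x_1\|+\|x_j\|\le2^{3/4}\cdot1.04\mu<2\mu .
\]
Hence $c=x_1^2-\theta^2=s-x_2^2-\cdots-x_m^2$ lies in $F$.

Suppose that $c\ne0$, and put $u=x_1-\theta$ and $v=x_1+\theta$. Then $uv=c$ and $4\theta^2=u^2+v^2-2c$. If one of $u^2,v^2$ were in $F$, then both would be, and so would $\theta^2$. Thus $u$ and $v$ are new, and Lemma \ref{lem:real}(2) gives
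\[
4\mu\le\|x_1\|+\|\theta\|+\|u\|+\|v\|\le(1+2\sqrt2)\cdot1.04\mu<4\mu .
\]
This contradiction shows that $x_1^2=\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:northcott}]
In Proposition \ref{prop:step}, the length of $s+\theta^2$ is one more than that of $s$, so the lengths in $\OO_K$ are unbounded. For the last assertion we use \cite[Theorem 1]{BZ}: for each $d$, the maximal abelian subfield of the compositum of all number fields of degree at most $d$ has only finitely many elements of Weil height below any given bound. For $d=2$ this field contains $\Q^{(2),+}$.
\end{proof}

\section{Open problems}

The \emph{house} of an algebraic integer is the largest absolute value of its conjugates. To rule out universal forms, \cite{DKM} only needs the integers of bounded house to be finite in number, whereas Proposition \ref{prop:step} relies on taking means. Also, the field $F$ in that proposition depends on $s$, so the argument gives no bound in terms of the degree like the one in Remark \ref{rmk:finite}. The following questions are not answered by our methods.

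\begin{enumerate}
\item Does Theorem \ref{thm:northcott} remain true with the house in place of the Weil height?
\item Does $P(\OO_L)$ tend to infinity with $[L:\Q]$ as $L$ runs over all real multiquadratic number fields?
\item Is $P(\OO_K)=\infty$ for every totally real abelian field $K$ of infinite degree?
\end{enumerate}

\begin{thebibliography}{DGMY25}

\bibitem[BZ01]{BZ}
E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem[Cas69]{Cassels}
J.~W.~S. Cassels, \emph{On a conjecture of R.~M.~Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem[DGMY25]{DGMY}
N.~Daans, S.~Gajovi\'c, S.~H. Man and P.~Yatsyna, \emph{Pythagoras numbers for infinite algebraic fields}, arXiv:2502.11222.

\bibitem[DKM24]{DKM}
N.~Daans, V.~Kala and S.~H. Man, \emph{Universal quadratic forms and Northcott property of infinite number fields}, J. Lond. Math. Soc. (2024), doi:10.1112/jlms.70022.

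\bibitem[KRS22]{KRS}
J.~Kr\'asensk\'y, M.~Ra\v{s}ka and E.~Sgallov\'a, \emph{Pythagoras numbers of orders in biquadratic fields}, Expo. Math. \textbf{40} (2022), 1181--1228.

\bibitem[KY21]{KY}
V.~Kala and P.~Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.

\bibitem[Pol18]{Pollack}
P.~Pollack, \emph{A remark on the number field analogue of Waring's constant $g(k)$}, Math. Nachr. \textbf{291} (2018), 1893--1898.

\bibitem[Sch80]{Scharlau}
R.~Scharlau, \emph{On the Pythagoras number of orders in totally real number fields}, J. Reine Angew. Math. \textbf{316} (1980), 208--210.

\bibitem[Sie21]{Siegel21}
C.~L. Siegel, \emph{Darstellung total positiver Zahlen durch Quadrate}, Math. Z. \textbf{11} (1921), 246--275.

\bibitem[Sie45]{Siegel45}
C.~L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 302--312.

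\bibitem[Was97]{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
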